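\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\|{#1}\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Optimal Lieb-Robinson bounds with impurities]{Optimal Lieb-Robinson bounds for quantum spin chains with strong on-site impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast information can cross a quantum spin chain with prescribed on-site impurities and an arbitrary nearest neighbor interaction of strength at most $J$. For impurities at least three sites apart, we find the optimal commutator bound for all times, distances and impurity strengths, up to a universal factor and a universal rescaling of time. Impurities with gap $\Delta$ and spacing $\sigma\geq 2$ reduce the Lieb-Robinson velocity to order $\min\{J,\sigma J^2/\Delta\}$, and this order is best possible. We also remove the polynomial factors from the bound of Gebert, Moon and Nachtergaele, which answers a question of theirs. Our upper bounds extend to arbitrary on-site terms. For independent random fields they rule out ballistic propagation whenever the mean field strength is infinite.
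\end{abstract}

\maketitle

\section{Introduction}

The Lieb-Robinson bound \cite{LR} limits the speed at which a local perturbation spreads through a quantum spin system; see \cite{NSY,CLY} for proofs and applications. In a chain with nearest neighbor interactions of norm at most $J$, the speed is at most of order $J$, whatever the single-site terms may be \cite{NRSS}. A large field at one site should nevertheless hinder propagation, because it makes the transitions at that site non-resonant. This paper determines by how much.

Gebert, Moon and Nachtergaele \cite{GMN} considered impurities $\lambda_xV_x$, where $V_x$ has simple spectrum with smallest gap $\Gamma_x$, at spacing larger than $\max\{2,1/\mu\}$. For observables at distance $d$, with $N$ impurities well inside the interval between them, they proved
\begin{equation}\label{eq:GMN}
\norm{[\tau_t(A),B]}\leq \frac{C^N}{\prod_x|\lambda_x|\Gamma_x}\norm{A}\norm{B}\,v|t|(1+v|t|)^{N-1}(\mu d)^N\,e^{v|t|-\mu d}.
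\end{equation}
Here $v$ is the constant in the bound without impurities, so \eqref{eq:GMN} does not lower the velocity. They asked whether the polynomial factors in $t$ and $d$ can be dropped. Later, Baldwin \cite{Ba} showed that independent fields with tail $r^{-\alpha}$, $\alpha<1$, exclude every dynamical exponent below $1/\alpha$. He treats a strong field as a weak bond, in the sense of \cite{BEGG}, and asks whether this approach can be merged with that of \cite{GMN}. Complementary results, for weak interactions and fields that are non-resonant on whole blocks of consecutive sites, are obtained in \cite{MLL,Sun}.

Fix the impurities and let $M(t)$ be the largest normalized commutator that any interaction of strength at most $J$ can produce across a given interval by time $t$. This is the best Lieb-Robinson bound for the given impurities. Suppose that their spacing is at least three and that the $N$ impurities inside the interval have gaps $\Delta_x\geq J$. Our main result, Theorem \ref{thm:main}, states that
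\begin{equation}\label{eq:intro}
c\,\B(ct)\leq M(t)\leq \B(Ct),\qquad
\B(t)=\inf_{\kappa>0}\frac{e^{\kappa t}}{(1+\frac{\kappa}{J})^{d-2N}\prod_x(1+\frac{\kappa\Delta_x}{J^2})(1+\frac{\kappa}{\Delta_x})},
\end{equation}
with universal constants $c$ and $C$. Thus each impurity turns its two adjacent bonds into a slow bond of strength $J^2/\Delta_x$ and a fast bond of strength $\Delta_x$. The time needed to cross the interval is of order $d/J+\sum_x\Delta_x/J^2$, which gives the optimal order of the velocity. Theorem \ref{thm:prefactor} answers the question of \cite{GMN} affirmatively. The upper bounds allow arbitrary on-site terms at all sites, once the gap is replaced by a detuning from the two neighbors.

From \cite{GMN} we take the observation that the part of the Hamiltonian which is diagonal at an impurity transmits nothing. We treat the remainder by a first-order Schrieffer-Wolff correction \cite{SW}, which takes the place of their integration by parts. The proof then has two further ingredients. The first is a convolution inequality which splits $M$ at any chosen impurity into two quantities of the same kind. The second is an induction which always splits at the strongest impurity and uses Jensen's inequality to pass between time scales. This is what makes the delays of all impurities add up. For the lower bound we construct suitable XX chains.

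In Section \ref{sec:disorder} we apply these results to random fields. We extend the bound of \cite{Ba} to all times $t=o(d^{1/\alpha})$, exclude ballistic propagation in the marginal case $\alpha=1$, and show that $1/\alpha$ is the best exponent that is valid for all $J$.

\section{Preliminaries and Notation}

Each site of $\Z$ carries a copy of $\mathbb{C}^D$, $D\geq2$. Intervals of sites are intervals of integers. We write $\A_X$ for the local observables supported in $X\subset\Z$, and abbreviate $\A_{\leq a}=\A_{(-\infty,a]}$, $\A_{\geq b}=\A_{[b,\infty)}$ and $\A_L=\A_{[-L,L]}$. The spacing $\sigma_Z$ of $Z\subset\Z$ is the least distance between two of its points, with $\sigma_Z=\infty$ if $|Z|\leq1$.

Fix $J>0$ and self-adjoint on-site terms $h_x\in\A_{\{x\}}$, $x\in\Z$. The set of impurities is $\F=\{x:h_x\neq0\}$. A nearest neighbor interaction $\Phi$ consists of self-adjoint $\Phi_{x,x+1}\in\A_{\{x,x+1\}}$, and $\norm{\Phi}=\sup_x\norm{\Phi_{x,x+1}}$. The Hamiltonian and the dynamics are
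\begin{equation}
H=\sum_{x=-L}^{L-1}\Phi_{x,x+1}+\sum_{x=-L}^{L}h_x,\qquad \tau_t(A)=\tau^H_t(A)=e^{itH}Ae^{-itH}.
\end{equation}

Let $\gamma^{(x)}_1,\dots,\gamma^{(x)}_D$ be the eigenvalues of $h_x$, counted with multiplicity. The \emph{gap} and the \emph{detuning} at $x$ are
\begin{equation}
g_x=\min_{j\neq k}\big|\gamma^{(x)}_j-\gamma^{(x)}_k\big|,\qquad
\Delta_x=\min_{y=x\pm1}\ \min_{j\neq k}\ \min_{p,q}\big|\gamma^{(x)}_j-\gamma^{(x)}_k+\gamma^{(y)}_p-\gamma^{(y)}_q\big|.
\end{equation}
Since $p=q$ is allowed, $\Delta_x\leq g_x$, and $\Delta_x>0$ implies that $h_x$ has simple spectrum. If $\sigma_\F\geq2$, then $\Delta_x=g_x$ for all $x$. In particular, $\Delta_x=|\lambda_x|\Gamma_x$ in the setting of \eqref{eq:GMN}.

For $a<b$ and $t\geq0$ we define
\begin{equation}\label{eq:defM}
M_{a,b}(t)=\sup\tfrac12\norm{[\tau_s(A),B]}.
\end{equation}
The supremum is over $|s|\leq t$, over all $L$, over all $\Phi$ with $\norm{\Phi}\leq J$, and over all $A\in\A_{\leq a}\cap\A_L$ and $B\in\A_{\geq b}\cap\A_L$ of norm at most one. As $\Phi$ may be extended by zero, we can always assume that $L$ is large. For $a\geq b$ we set $M_{a,b}=1$. Then $M_{a,b}(t)\in[0,1]$ is nondecreasing in $t$ and $a$ and nonincreasing in $b$. For all $a,b$ and all $\Phi$ with $\norm{\Phi}\leq J$,
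\begin{equation}\label{eq:basic}
\norm{[\tau_t(A),B]}\leq 2\norm{A}\norm{B}\,M_{a,b}(|t|),\qquad A\in\A_{\leq a},\ B\in\A_{\geq b}.
\end{equation}
The \emph{crossing time} is $T_{a,b}=\inf\{t:M_{a,b}(t)\geq 1/100\}$. Throughout, $d=b-a$, and $c,C$ denote positive universal constants. In particular they do not depend on $D$.

\section{Main results}

For $Z\subset(a,b)$ with $\sigma_Z\geq2$, put $N=|Z|$, $\delta_x=\max\{\Delta_x,J\}$ and
\begin{equation}\label{eq:defB}
\Pi_Z(\kappa)=\Big(1+\frac{\kappa}{J}\Big)^{d-2N}\prod_{x\in Z}\Big(1+\frac{\kappa\delta_x}{J^2}\Big)\Big(1+\frac{\kappa}{\delta_x}\Big),\qquad
\B_Z(t)=\inf_{\kappa>0}\frac{e^{\kappa t}}{\Pi_Z(\kappa)}.
\end{equation}
We also write $\Pi_Z(\kappa)=\prod_{i=1}^d(1+\kappa\ell_i)$. Then $\B_Z(t)$ is the Chernoff bound for the probability that $d$ independent exponential waiting times with means $\ell_i$ add up to at most $t$.

\begin{theorem}\label{thm:main}
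There are universal constants $c,C>0$ such that the following holds for all $a<b$ and $t\geq0$.
\begin{enumerate}
\item[(i)] For arbitrary on-site terms and every $Z\subset(a,b)$,
\[
M_{a,b}(t)\leq\B_Z(Ct)\quad\text{if }\sigma_Z\geq3,\qquad\quad M_{a,b}(t)\leq\B_Z(Ct)^{1/2}\quad\text{if }\sigma_Z=2 .
\]
\item[(ii)] If $\sigma_\F\geq3$, $a,b\notin\F$ and $Z=\F\cap(a,b)$, then
\[
c\,\B_Z(ct)\leq M_{a,b}(t)\leq\B_Z(Ct).
\]
\end{enumerate}
The exponent $1/2$ in \textnormal{(i)} cannot be increased, even when $\sigma_\F=2$.
\end{theorem}

Part (ii) assumes nothing about the spectra. A degenerate impurity has $\delta_x=J$, so it does not improve the bound at all. The next estimate has explicit constants and is convenient outside the usual light cone.

\begin{theorem}\label{thm:prefactor}
Let the on-site terms be arbitrary, and let $Z\subset(a,b)$ satisfy $\sigma_Z\geq3$ and $\Delta_x>0$ for $x\in Z$. Then, with $N=|Z|$,
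\begin{equation}\label{eq:factorial}
M_{a,b}(t)\leq\frac{(2Jt)^{d-N}}{(d-N)!}\prod_{x\in Z}\frac{32\pi J}{\Delta_x}.
\end{equation}
In particular, for all $\mu>0$, $\norm{\Phi}\leq J$, $A\in\A_{\leq a}$, $B\in\A_{\geq b}$ and $t\in\mathbb{R}$,
\begin{equation}\label{eq:answer}
\norm{[\tau_t(A),B]}\leq\norm{A}\norm{B}\,\Big(\prod_{x\in Z}\frac{32\pi e^\mu J}{\Delta_x}\Big)\,e^{4e^\mu J|t|-\mu d}.
\end{equation}
\end{theorem}

The constant $v$ of \cite{GMN} is at least $8e^\mu\norm{\Phi}$. Hence \eqref{eq:answer} is \eqref{eq:GMN} without the polynomial factors, as asked for there. The condition that the spacing exceed $1/\mu$ and the dependence of the constant on $D$ have also disappeared. For $Z=\emptyset$, \eqref{eq:factorial} is the familiar bound for chains, cf.\ \cite{CL}. The example in Section \ref{sec:lower} shows that the theorem is false for $\sigma_Z=2$.

Our estimate of the position of the front needs no spacing condition. Let
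\begin{equation}
\rho_{a,b}=\frac{d}{J}+\sum_{a<x<b}\frac{\Delta_x}{J^2}.
\end{equation}

\begin{theorem}\label{thm:crossing}
For arbitrary on-site terms, $M_{a,b}(t)\leq Ct/\rho_{a,b}$, and hence $T_{a,b}\geq c\rho_{a,b}$. If $\sigma_\F\geq2$ and $a,b\notin\F$, then also $T_{a,b}\leq C\rho_{a,b}$.
\end{theorem}

\begin{corollary}\label{cor:velocity}
Let $\F=\sigma\Z$ with $\sigma\geq2$, and let every impurity have gap $\Delta\geq J$. Put
\[
v_*=\Big(\frac1J+\frac{\Delta}{\sigma J^2}\Big)^{-1},\qquad \mu_*=\frac{J^2}{8\Delta v_*}.
\]
Then for all $\norm{\Phi}\leq J$, $A\in\A_{\leq a}$, $B\in\A_{\geq b}$ and $t\in\mathbb{R}$,
\begin{equation}\label{eq:velocity}
\norm{[\tau_t(A),B]}\leq3\norm{A}\norm{B}\,e^{-\mu_*(d-Cv_*|t|)}.
\end{equation}
Conversely, if $M_{a,b}(t)\leq C'e^{-\mu(d-vt)}$ for some $C',\mu,v>0$ and all $a<b$ and $t\geq 0$, then $v\geq cv_*$.
\end{corollary}

Optimality always refers to the class $\norm{\Phi}\leq J$. The interactions which attain the lower bounds are time-independent, but they are chosen in terms of $a$, $b$, $t$ and the impurities. For adjacent impurities the gaps alone give no improvement, since a uniform field commutes with the XX interaction; this is the reason for using the detuning. In that case our estimates for $T_{a,b}$, namely Theorem \ref{thm:crossing} and \eqref{eq:Tupper} below, need not match, and we do not determine the optimal bound for each configuration.

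\section{Proofs}

\subsection{Auxiliary results}
We write $(f*g)(t)=\int_0^tf(s)g(t-s)\,ds$. For a nondecreasing $M:[0,\infty)\to[0,1]$ and $\kappa>0$ let
\[
m(\kappa)=\kappa\int_0^\infty e^{-\kappa t}M(t)\,dt ,
\]
and let $m_{a,b}$ be this transform of $M_{a,b}$. The same transform takes $M_1*M_2$ to $m_1m_2/\kappa$. Monotonicity gives
\begin{equation}\label{eq:chernoff}
e^{-\kappa t}M(t)\leq m(\kappa)\leq M(t)+e^{-\kappa t}.
\end{equation}
Moreover $m(\kappa)=\E\,e^{-\kappa\xi}$, where $\xi\in[0,\infty]$ has distribution function $M(t+)$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
m(\kappa)\leq m(\kappa_*)^{\kappa/\kappa_*}\qquad\text{for }0<\kappa\leq\kappa_* .
\end{equation}

For a smooth family of observables $X_s$, differentiating $\tau_{t-s}(X_s)$ gives
\begin{equation}\label{eq:duhamel}
\tau_t(X_0)=X_t+\int_0^t\tau_{t-s}\big(i[H,X_s]-\dot X_s\big)\,ds .
\end{equation}
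We estimate such integrals by the following consequence of \eqref{eq:basic}. If $Y_s\in\A_{\leq y'}$ and $\norm{Y_s}\leq\theta M_{a,y}(s)$, and if $B\in\A_{\geq b}$ has norm at most one, then
\begin{equation}\label{eq:rule}
\frac12\Big\|\Big[\int_0^t\tau_{t-s}(Y_s)\,ds,B\Big]\Big\|\leq\theta\,(M_{a,y}*M_{y',b})(t).
\end{equation}
In Lemmas \ref{lem:bond} and \ref{lem:impurity} we bound $\frac12\norm{[\tau_t(A),B]}$ for $t\geq0$ and $\Phi,A,B$ as in \eqref{eq:defM}. Negative times are treated identically. Since the resulting bounds are nondecreasing in $t$, they then hold for $M_{a,b}(t)$.

\begin{lemma}\label{lem:bond}
If $a\leq x<b$, then $M_{a,b}\leq2J\,M_{a,x}*M_{x+1,b}$.
\end{lemma}

\begin{proof}
Let $X_s$ be the evolution of $A$ under $H-\Phi_{x,x+1}$. Then $X_s\in\A_{\leq x}$ commutes with $B$, and $i[H,X_s]-\dot X_s=i[\Phi_{x,x+1},X_s]\in\A_{\leq x+1}$. Deleting a bond does not increase $\norm{\Phi}$, so by \eqref{eq:basic} this operator has norm at most $2JM_{a,x}(s)$. Now use \eqref{eq:duhamel} and \eqref{eq:rule}.
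\end{proof}

We use Bohr's inequality \cite{Bo,Ho}: if $p(t)$ is a finite linear combination of functions $e^{i\omega t}$ with real $\omega$ and $|\omega|\geq\Delta>0$, then $\sup|p|\leq\frac{\pi}{2\Delta}\sup|p'|$.

\begin{lemma}\label{lem:S}
Let $\Delta_x>0$, let $P_1,\dots,P_D$ be the eigenprojections of $h_x$, and let $y=x\pm1$. Suppose $R\in\A_{\{x,y\}}$ and $P_jRP_j=0$ for all $j$. Then there is $S\in\A_{\{x,y\}}$, depending linearly on $R$, with $[h_x+h_y,S]=-R$ and $\norm{S}\leq\frac{\pi}{2\Delta_x}\norm{R}$.
\end{lemma}

\begin{proof}
Put $h=h_x+h_y$. In a product eigenbasis, the nonzero entries of $R$ connect eigenvalues of $h$ which differ by at least $\Delta_x$. Define $S$ by dividing these entries by minus the differences. For unit vectors $u,w$, the function $p(t)=\langle u,e^{ith}Se^{-ith}w\rangle$ satisfies the hypothesis of Bohr's inequality, and $|p'|\leq\norm{R}$.
\end{proof}

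\subsection{Case of a single impurity}
From now on $K=64\pi$.

\begin{lemma}\label{lem:impurity}
Let $a<x<b$ and $\Delta_x>0$. There are constants $q_y\geq0$ with sum one, indexed by those $y\in\{x-2,x-1,x\}$ for which $a\leq y\leq b-2$, such that
\begin{equation}\label{eq:split}
M_{a,b}\leq\frac{KJ^2}{\Delta_x}\sum_yq_y\,M_{a,y}*M_{y+2,b}.
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{GMN}, let $\hat H$ be obtained from $H$ by replacing the two terms adjacent to $x$ by
\[
\hat\Phi_{x-1,x}=\sum_jP_j\Phi_{x-1,x}P_j,\qquad\hat\Phi_{x,x+1}=\sum_jP_j\Phi_{x,x+1}P_j .
\]
Both have norm at most $J$, so \eqref{eq:basic} applies to $A_s=\tau_s^{\hat H}(A)$. The $P_j$ have rank one. Hence $\hat H$ is the sum of an element of $\A_{\leq x-1}\otimes\mathcal{D}$ and an element of $\mathcal{D}\otimes\A_{\geq x+1}$, where $\mathcal{D}$ is the abelian algebra spanned by the $P_j$. These two algebras commute and $A$ belongs to the first. Therefore $A_s\in\A_{\leq x}$ for all $s$.

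Write $H-\hat H=R=R^\ell+R^r$, where $R^\ell=\Phi_{x-1,x}-\hat\Phi_{x-1,x}$ and $R^r=\Phi_{x,x+1}-\hat\Phi_{x,x+1}$ have norm at most $2J$. Lemma \ref{lem:S} gives $S^\ell\in\A_{\{x-1,x\}}$ and $S^r\in\A_{\{x,x+1\}}$ of norm at most $\ep=\pi J/\Delta_x$, such that $S=S^\ell+S^r$ satisfies $[\sum_yh_y,S]=-R$. Consequently
\[
R+[\hat H,S]=[\Phi_{x-2,x-1},S^\ell]+[\hat\Phi_{x-1,x}+\hat\Phi_{x,x+1},S]+[\Phi_{x+1,x+2},S^r].
\]
For $X_s=A_s+[S,A_s]$, the Jacobi identity gives
\[
i[H,X_s]-\dot X_s=i\big[R+[\hat H,S],A_s\big]+i\big[R,[S,A_s]\big]=i(Y^-_s+Y^0_s+Y^+_s),
\]
where
\begin{align*}
Y^-_s&=\big[[\Phi_{x-2,x-1},S^\ell],A_s\big]\in\A_{\leq x},\\
Y^0_s&=\big[[\hat\Phi_{x-1,x}+\hat\Phi_{x,x+1},S],A_s\big]+\big[R,[S,A_s]\big]\in\A_{\leq x+1},\\
Y^+_s&=\big[[\Phi_{x+1,x+2},S^r],A_s\big]\in\A_{\leq x+2}.
\end{align*}
In these three lines $A_s$ is commuted with operators in $\A_{\geq x-2}$, $\A_{\geq x-1}$ and $\A_{\geq x}$, respectively. So \eqref{eq:basic} yields
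\[
\norm{Y^-_s}\leq4J\ep M_{a,x-2}(s),\quad\norm{Y^0_s}\leq(16+32)J\ep M_{a,x-1}(s),\quad\norm{Y^+_s}\leq4J\ep M_{a,x}(s).
\]
By \eqref{eq:duhamel},
\begin{equation}\label{eq:expansion}
\tau_t(A)=A_t+[S,A_t]-\tau_t([S,A])+i\int_0^t\tau_{t-s}(Y^-_s+Y^0_s+Y^+_s)\,ds .
\end{equation}

Put $F_y=M_{a,y}*M_{y+2,b}$. By \eqref{eq:rule}, the integral in \eqref{eq:expansion} contributes at most $J\ep(4F_{x-2}+48F_{x-1}+4F_x)(t)$ to $\frac12\norm{[\tau_t(A),B]}$. The operators $A_t$ and $[S^\ell,A_t]$ commute with $B$. So does $[S^r,A_t]$, unless $b=x+1$. In that case $M_{x+1,b}=1$, and by Lemma \ref{lem:bond} the contribution is at most
\[
2\ep M_{a,x}(t)\leq4J\ep\,(M_{a,x-1}*1)(t)=4J\ep F_{x-1}(t).
\]
Similarly $[S,A]=0$ unless $a=x-1$. In that case $[S,A]=[S^\ell,A]\in\A_{\leq x}$, and its contribution is at most
\[
2\ep M_{x,b}(t)\leq4J\ep\,(1*M_{x+1,b})(t)=4J\ep F_{x-1}(t).
\]
Altogether $M_{a,b}\leq J\ep(4F_{x-2}+56F_{x-1}+4F_x)$, and $64J\ep=KJ^2/\Delta_x$.

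It remains to remove the indices outside $[a,b-2]$. If $a=x-1$, then $F_{x-2}=1*M_{x,b}\leq F_{x-1}$. If $b=x+1$, then $F_x=M_{a,x}*1\leq F_{x-1}$. In either case we move the corresponding weight to $y=x-1$.
\end{proof}

\subsection{Multiple impurities}
Fix $Z$ with $\sigma_Z\geq3$. For $a\leq b$ let $Z_{a,b}=Z\cap(a,b)$ and $N_{a,b}=|Z_{a,b}|$, so that $2N_{a,b}\leq b-a$. If $x\in Z_{a,b}$ and $y$ is as in Lemma \ref{lem:impurity}, then $x$ is the only point of $Z$ in $[y,y+2]$. Hence
\begin{equation}\label{eq:count}
Z_{a,y}\cup Z_{y+2,b}=Z_{a,b}\setminus\{x\}.
\end{equation}
Thus \eqref{eq:split} uses up two bonds and exactly one point of $Z$.

\begin{proof}[Proof of Theorem \ref{thm:prefactor}]
Let $E_n(t)=(2Jt)^n/n!$, so that $2J\,E_p*E_q=E_{p+q+1}$. We show by induction on $b-a\geq0$ that
\[
M_{a,b}\leq E_{b-a-N_{a,b}}\prod_{x\in Z_{a,b}}\frac{KJ}{2\Delta_x}.
\]
This is clear for $a=b$. If $a<b$ and $Z_{a,b}=\emptyset$, apply Lemma \ref{lem:bond} with $x=a$. Otherwise apply Lemma \ref{lem:impurity} at some $x\in Z_{a,b}$. By \eqref{eq:count}, each convolution in \eqref{eq:split} is at most $E_p*E_q$ times the product over $Z_{a,b}\setminus\{x\}$, where $p+q=(b-a-2)-(N_{a,b}-1)$. This closes the induction and proves \eqref{eq:factorial}.

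For \eqref{eq:answer}, note that $n=d-N\geq1$, so $2E_n(t)\leq(4Jt)^n/n!\leq e^{-\mu n}e^{4e^\mu Jt}$.
\end{proof}

The bound \eqref{eq:factorial} is useful only when $t$ is short on the time scale of the bonds it counts. To capture the delay caused by the faster bonds as well, we use the function
\[
\psi(u)=\begin{cases}u/e,&0\leq u\leq e,\\ \log u,&u\geq e.\end{cases}
\]
It satisfies $\psi(u)\geq\log(1+u/e)$ for all $u\geq0$.

\begin{proposition}\label{prop:induction}
Suppose that $\sigma_Z\geq3$ and that $\theta_x=\Delta_x/(KJ^2)\geq1/(2J)$ for all $x\in Z$. Then for all $a\leq b$ and $\kappa>0$ we have $m_{a,b}(\kappa)\leq e^{-\Theta_{a,b}(\kappa)}$, where
\[
\Theta_{a,b}(\kappa)=(b-a-2N_{a,b})\,\psi\Big(\frac{\kappa}{2J}\Big)+\sum_{x\in Z_{a,b}}\psi(\kappa\theta_x).
\]
\end{proposition}

\begin{proof}
We use induction on $b-a$, for all $\kappa$ at once. The case $a=b$ is trivial. Let $a<b$, and suppose first that $Z_{a,b}\neq\emptyset$. Choose $x\in Z_{a,b}$ with $\theta_x$ maximal and put $\kappa_*=e/\theta_x$. By \eqref{eq:count},
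\[
\Theta_{a,y}(\kappa)+\Theta_{y+2,b}(\kappa)=\Theta_{a,b}(\kappa)-\psi(\kappa\theta_x)
\]
for every $y$ in \eqref{eq:split}. The transform of \eqref{eq:split} and the induction hypothesis give
\[
m_{a,b}(\kappa)\leq\frac1{\kappa\theta_x}\sum_yq_y\,m_{a,y}(\kappa)\,m_{y+2,b}(\kappa)\leq\frac{e^{\psi(\kappa\theta_x)}}{\kappa\theta_x}\,e^{-\Theta_{a,b}(\kappa)} .
\]
This is the claim for $\kappa\geq\kappa_*$. By the choice of $x$, the function $\Theta_{a,b}$ is linear on $[0,\kappa_*]$. So for $\kappa<\kappa_*$, \eqref{eq:jensen} gives
\[
m_{a,b}(\kappa)\leq e^{-(\kappa/\kappa_*)\Theta_{a,b}(\kappa_*)}=e^{-\Theta_{a,b}(\kappa)} .
\]
If $Z_{a,b}=\emptyset$, Lemma \ref{lem:bond} gives $m_{a,b}(\kappa)\leq(2J/\kappa)\,m_{a+1,b}(\kappa)$, and the same argument applies with $\kappa_*=2eJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\sigma_Z\geq3$ and $C_1=3eK$. We claim that
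\begin{equation}\label{eq:mupper}
m_{a,b}(C_1k)\leq1/\Pi_Z(k)\qquad\text{for all }k>0 .
\end{equation}
Apply Proposition \ref{prop:induction} to $Z'=\{x\in Z:\Delta_x\geq\max\{KJ/2,k\}\}$ and use $\psi(u)\geq\log(1+u/e)$. This gives
\[
\frac{1}{m_{a,b}(C_1k)}\geq\Big(1+\frac{3Kk}{2J}\Big)^{d-2|Z'|}\prod_{x\in Z'}\Big(1+\frac{3k\Delta_x}{J^2}\Big).
\]
The factor belonging to $x$ in $\Pi_Z(k)$ is at most $1+2k\delta_x/J^2+k^2/J^2$. For $x\in Z'$ this is at most $1+3k\Delta_x/J^2$. For $x\in Z\setminus Z'$ we have $\delta_x\leq\max\{KJ/2,k\}$, so it is at most $1+Kk/J+3k^2/J^2\leq(1+3Kk/(2J))^2$. This proves \eqref{eq:mupper}. By \eqref{eq:chernoff},
\begin{equation}\label{eq:Mupper}
M_{a,b}(t)\leq e^{C_1kt}/\Pi_Z(k)\qquad\text{for all }k>0,
\end{equation}
that is, $M_{a,b}(t)\leq\B_Z(C_1t)$.

If $\sigma_Z=2$, distribute the points of $Z$ alternately into $Z_1$ and $Z_2$. Both sets have spacing at least four, and $\Pi_{Z_1}\Pi_{Z_2}\geq\Pi_Z$. Multiplying the two bounds \eqref{eq:Mupper} gives $M_{a,b}(t)^2\leq\B_Z(2C_1t)$.
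\end{proof}

\subsection{Lower bounds}\label{sec:lower}
Let the on-site terms be arbitrary. Call $x$ \emph{strong} if $g_x\geq J/4$, and \emph{weak} otherwise. Suppose that $a$ and $b$ are weak, and let $a=y_0<\dots<y_n=b$ be the weak sites in $[a,b]$. Each $I_i=(y_{i-1},y_i)$ is a possibly empty run of strong sites.

\begin{proposition}\label{prop:lower}
For every $\kappa>0$,
\[
m_{a,b}(\kappa)\geq\frac1{18}\prod_{i=1}^n\frac1{1+9r_i},\qquad\text{where}\quad r_i=\frac{16\kappa}{J}\prod_{z\in I_i}\frac{16(\kappa+2g_z)}{J}.
\]
\end{proposition}

\begin{proof}
\emph{Reduction to one particle.} At each site choose orthonormal eigenvectors $|0\rangle,|1\rangle$ of $h_x$ such that the second eigenvalue exceeds the first by $g_x$. Put $c_x=|0\rangle\langle1|$ and $\Omega=\bigotimes_x|0\rangle$. Consider the interaction
\[
\sum_{x=a}^{b-1}\chi_x(c_x^*c_{x+1}+c_{x+1}^*c_x)+\sum_{j=0}^n(u_j-g_{y_j})\,c_{y_j}^*c_{y_j},
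\]
with $0<\chi_x\leq J/16$ and real $u_j$ with $|u_j|\leq J/16$. Attaching each single-site term to an adjacent bond, we get $\norm{\Phi}\leq11J/16$. The vector $\Omega$ is an eigenvector of $H$, and the span of the vectors $e_x=c_x^*\Omega$, $a\leq x\leq b$, is invariant. After subtracting the energy of $\Omega$, the Hamiltonian acts there as a tridiagonal matrix $Q$. Its off-diagonal entries are the $\chi_x$, and its diagonal entries are $u_j$ at $y_j$ and $g_z$ at strong sites $z$. Since $\langle\Omega,[\tau_t(c_a),c_b^*]\Omega\rangle=\langle e_a,e^{-itQ}e_b\rangle$,
\begin{equation}\label{eq:resolvent}
2m_{a,b}(\kappa)\geq\kappa\,\big|\langle e_a,(\kappa+iQ)^{-1}e_b\rangle\big| .
\end{equation}

\emph{Elimination of the strong sites.} Let $\Sigma$ be the Schur complement of $\kappa+iQ$ on the weak sites, indexed by $0,\dots,n$. It is tridiagonal, and the right side of \eqref{eq:resolvent} is $\kappa|(\Sigma^{-1})_{0n}|$. The restriction $Q_I$ of $Q$ to a run $I$ satisfies $Q_I\geq J/8$. So $G_I=(\kappa+iQ_I)^{-1}$ satisfies $\norm{G_I}\leq8/J$ and $0\leq\operatorname{Re}G_I\leq64\kappa/J^2$.

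The entry $\Sigma_{jj}$ is $\kappa+iu_j$ plus at most two terms of the form $\chi_x^2(G_I)_{zz}$. Together these terms have modulus at most $J/16$ and real part in $[0,\kappa/2]$. Whatever the $\chi_x$ are, we can therefore choose the $u_j$ so that $\Sigma_{jj}\in[\kappa,2\kappa]$ for all $j$. The off-diagonal entries do not depend on the $u_j$ and satisfy
\[
|\Sigma_{i-1,i}|=|\Sigma_{i,i-1}|=\frac{\prod_{x=y_{i-1}}^{y_i-1}\chi_x}{|\det(\kappa+iQ_{I_i})|},
\]
where an empty determinant is one. By Hadamard's inequality the denominator is at most $\prod_{z\in I_i}(\kappa+2g_z)$. If all $\chi_x$ equal $J/16$, the quotient is thus at least $\kappa/r_i$. By lowering $\chi_{y_{i-1}}$, which does not enter $Q_{I_i}$, we can make it equal to $\kappa\eta_i$ for any prescribed $\eta_i\in(0,1/r_i]$.

\emph{Choice of the couplings.} Let $p_i=\min\{1,r_i\}$. Put $w_0=w_n=1$ and $w_j=\max\{p_j,p_{j+1}\}$ for $0<j<n$, and choose
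\[
\eta_i=\frac1{\max\{1,r_i\}\sqrt{w_{i-1}w_i}} .
\]
This is allowed, because $w_{i-1},w_i\geq p_i$. Expand $\det(\Sigma/\kappa)$ as a sum over the matchings of the path $0,\dots,n$. A matched pair $\{i-1,i\}$ contributes a factor of modulus $\eta_i^2\leq1/(w_{i-1}w_i)$, and an unmatched vertex contributes a factor of at most $2$. A matching is determined by its set $U$ of unmatched vertices, so
\[
|\det(\Sigma/\kappa)|\leq\frac1{\prod_jw_j}\sum_{U\subset\{0,\dots,n\}}\ \prod_{j\in U}2w_j=\prod_{j=0}^n\frac{1+2w_j}{w_j}.
\]
Also $\prod_i\eta_i=\prod_i\max\{1,r_i\}^{-1}\prod_jw_j^{-1}$, since $w_0=w_n=1$. By Cramer's rule,
\[
\kappa|(\Sigma^{-1})_{0n}|=\frac{\prod_i\eta_i}{|\det(\Sigma/\kappa)|}
\geq\prod_{i=1}^n\frac1{\max\{1,r_i\}}\prod_{j=0}^n\frac1{1+2w_j}
\geq\frac19\prod_{i=1}^n\frac1{\max\{1,r_i\}(1+2p_i)^2}.
\]
Finally, $\max\{1,r_i\}(1+2p_i)^2\leq1+9r_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
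The upper bound is part (i). For the lower bound let $C_2=4608$. Each run is empty or a single impurity. For an empty run, $1+9r_i=1+144\kappa/J$. For $I_i=\{z\}$,
\[
1+9r_i=1+\frac{2304\,\kappa(\kappa+2\Delta_z)}{J^2}\leq\Big(1+\frac{C_2\kappa\delta_z}{J^2}\Big)\Big(1+\frac{C_2\kappa}{\delta_z}\Big).
\]
A weak impurity has $\delta_x=J$, so it enters $\Pi_Z$ as two ordinary bonds. Proposition \ref{prop:lower} and \eqref{eq:mupper} therefore give
\[
\frac1{18\,\Pi_Z(C_2\kappa)}\leq m_{a,b}(\kappa)\leq\frac1{\Pi_Z(\kappa/C_1)}\qquad\text{for all }\kappa>0 .
\]
Lemma \ref{lem:tauber} in the appendix turns this into $M_{a,b}(t)\geq\frac1{100}\B_Z(ct)$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:main}]
We show that two resonant impurities at distance two can act like a single one. Take $D=2$, $J=1$ and $n_x=c_x^*c_x$. On the sites $0,\dots,4$ let
\[
H=\Delta(n_1+n_3)+n_0n_1+(c_1^*c_2+c_2^*c_1)+(c_2^*c_3+c_3^*c_2)+n_3n_4 ,
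\]
with $\F=Z=\{1,3\}$ and $\Delta\to\infty$. The values $\alpha$ of $n_0$ and $\beta$ of $n_4$ are conserved. With one particle on $\{1,2,3\}$, the evolution up to time $2\pi$ is $U^{\alpha\beta}=f(Q^{\alpha\beta})$, where
\[
f(E)=e^{-2\pi iE},\qquad Q^{\alpha\beta}=\begin{pmatrix}\Delta+\alpha&1&0\\1&0&1\\0&1&\Delta+\beta\end{pmatrix}.
\]
Let $A=c_0+c_0^*$ and $B=c_4+c_4^*$. Applying $[\tau_{2\pi}(A),B]$ to states with $\alpha=\beta=0$ shows that
\begin{equation}\label{eq:example}
2M_{0,4}(2\pi)\geq\norm{(U^{11})^*U^{01}-(U^{10})^*U^{00}} .
\end{equation}
Up to errors $O(\Delta^{-1})$, the eigenvalues $E_0,E_1,E_2$ of $Q^{\alpha\beta}$ are $0$, $\Delta+\alpha$ and $\Delta+\beta$, and $U^{\alpha\beta}=\operatorname{diag}(\omega,1,\omega)$ with $\omega=f(\Delta)$. By Newton's interpolation formula, the corner entries of $U^{\alpha\beta}$ are given by a divided difference:
\[
U^{\alpha\beta}_{13}=U^{\alpha\beta}_{31}=\frac{f[E_1,E_2]-f[E_0,E_1]}{E_2-E_0}=-\frac{2\pi i\omega}{\Delta}\,\mathbf{1}_{\{\alpha=\beta\}}+O(\Delta^{-2}).
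\]
Hence, up to $O(\Delta^{-2})$, the $(1,3)$ entry of $(U^{11})^*U^{01}$ is $2\pi i/\Delta$ and that of $(U^{10})^*U^{00}$ is $-2\pi i/\Delta$. By \eqref{eq:example}, $M_{0,4}(2\pi)\geq2\pi/\Delta-O(\Delta^{-2})$. On the other hand, at any fixed time both $\B_Z$ and the right side of \eqref{eq:factorial} are $O(\Delta^{-2})$.
\end{proof}

\subsection{Crossing time and velocity}

\begin{proof}[Proof of Theorem \ref{thm:crossing}]
Let $Z$ consist of the points of $(a,b)$ in the residue class modulo three with the largest sum of detunings. Since $\delta_x/J^2+1/\delta_x\geq\max\{2/J,\Delta_x/J^2\}$, the waiting times in $\Pi_Z$ satisfy
\begin{equation}\label{eq:sumell}
\sum_{i=1}^d\ell_i\geq\max\Big\{\frac dJ,\ \frac13\sum_{a<x<b}\frac{\Delta_x}{J^2}\Big\}\geq\frac{\rho_{a,b}}4 .
\end{equation}
Thus $\Pi_Z(k)\geq k\rho_{a,b}/4$. Taking $k=1/(C_1t)$ in \eqref{eq:Mupper} gives $M_{a,b}(t)\leq4eC_1t/\rho_{a,b}$.

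For the converse, let the on-site terms be arbitrary and let $a,b$ be weak. In the notation of Section \ref{sec:lower}, we claim that
\begin{equation}\label{eq:Tupper}
T_{a,b}\leq\frac{1152}{J}\sum_{i=1}^nW_i,\qquad\text{where}\quad W_i=\prod_{z\in I_i}\frac{48g_z}{J}\geq1 .
\end{equation}
Indeed, let $\kappa=J/(288\sum_iW_i)$. Then $\kappa\leq g_z$ for every strong $z$, so $r_i\leq16\kappa W_i/J$ and $9\sum_ir_i\leq1/2$. By Proposition \ref{prop:lower} and \eqref{eq:chernoff},
\[
M_{a,b}(4/\kappa)\geq\tfrac1{18}e^{-1/2}-e^{-4}>\tfrac1{100},
\]
which proves \eqref{eq:Tupper}. If $\sigma_\F\geq2$, each run has at most one site and $g_z=\Delta_z$. Then the right side of \eqref{eq:Tupper} is at most $C\rho_{a,b}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:velocity}]
Use \eqref{eq:Mupper} with $Z$ as in \eqref{eq:sumell} and $k=J^2/\Delta$. Then $k\ell_i\leq1$ for all $i$, so $\log\Pi_Z(k)\geq\frac k2\sum_i\ell_i\geq k\rho_{a,b}/8$. The interval $(a,b)$ contains at least $d/\sigma-1$ impurities, so $\rho_{a,b}\geq d/v_*-1/k$. This gives
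\[
M_{a,b}(t)\leq e^{1/8}\,e^{-\mu_*(d-8C_1v_*t)},
\]
and \eqref{eq:velocity} follows from \eqref{eq:basic}. For $a,b\notin\F$ and $d\geq\sigma$ we have $\rho_{a,b}\leq2d/v_*$, so $T_{a,b}\leq Cd/v_*$ by Theorem \ref{thm:crossing}. Letting $d\to\infty$ proves the converse.
\end{proof}

\subsection{Thermodynamic limit and time-dependent interactions}\label{sec:time}
The finite volume dynamics converge in norm on local observables, for arbitrary on-site terms \cite{NRSS,NSY}. As $M_{a,b}$ is a supremum over $L$, all our upper bounds pass to the limit. The interactions in the lower bounds have finite support, so these bounds hold in infinite volume too.

The upper bounds also hold for time-dependent interactions, as considered in \cite{BEGG,Ba}. Let $\tau_{t,s}$ solve $\partial_t\tau_{t,s}(A)=i[H(t),\tau_{t,s}(A)]$ with $\tau_{s,s}=\mathrm{id}$. The Heisenberg evolution up to a given time has this form after reversing time in $H$. Define $M_{a,b}$ by a supremum over time-dependent interactions. Then \eqref{eq:duhamel} holds with $\tau_{t,s}$ in place of $\tau_{t-s}$, and Lemma \ref{lem:bond} is unchanged. For Lemma \ref{lem:impurity}, restrict the class by $\norm{\partial_t\Phi}\leq\zeta J$. Now $S$ depends on time, and $\norm{\dot S}\leq2\zeta\ep$ by the linearity in Lemma \ref{lem:S}. The integrand in \eqref{eq:expansion} acquires the term $-[\dot S,A_s]\in\A_{\leq x+1}$, of norm at most $4\zeta\ep M_{a,x-1}(s)$. The only effect is that $K$ becomes $64\pi+4\pi\zeta/J$.

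\subsection{Disordered spin chain}\label{sec:disorder}
Let $V$ be a self-adjoint $D\times D$ matrix with gap one, and let $\sigma\geq1$. Put $h_x=\lambda_xV$, where the $\lambda_x$ with $x\in\sigma\Z$ are independent copies of a real random variable $\lambda$, and $\lambda_x=0$ otherwise. This includes the random Heisenberg chain of \cite{GMN}. For $\sigma=1$ the field is of the type studied in \cite{Ba}.

\begin{proposition}\label{prop:random}
Let $0<\beta\leq1$.
\begin{enumerate}
\item[(i)] If $\E|\lambda|^\beta=\infty$, then $\limsup_{d\to\infty}T_{0,d}/d^{1/\beta}=\infty$ almost surely. If $\E|\lambda|=\infty$, then almost surely $M_{0,d}(d/v)\to0$ for every $v>0$.
\item[(ii)] If $\E|\lambda|^\beta<\infty$, and if $\sigma\geq2$ or $J$ is sufficiently large, then $T_{0,d}=O(d^{1/\beta})$ almost surely.
\item[(iii)] Suppose $\P(|\lambda|>r)\geq c_0r^{-\alpha}$ for $r\geq1$, where $c_0>0$ and $0<\alpha<1$. Then there is $c'>0$, depending on the model and on $J$, such that for all $t\geq d\geq6\sigma$,
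\[
\P\big(M_{0,d}(t)\leq e^{-c'\xi}\big)\geq1-e^{-c'\xi},\qquad\text{where}\quad\xi=(d/t^\alpha)^{1/(1-\alpha)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The detunings $\Delta_x$ with $x\in3\sigma\Z$ are i.i.d., and $\Delta_x\geq|\lambda_x|-2\norm{V}\max_\pm|\lambda_{x\pm1}|$. Choose $r_0$ with $\P(|\lambda|\leq r_0)\geq1/2$. Then for these $x$,
\begin{equation}\label{eq:tail}
\P(\Delta_x>r)\geq\tfrac14\,\P\big(|\lambda|>r+2\norm{V}r_0\big).
\end{equation}

(i) By \eqref{eq:tail}, $\E\Delta_0^\beta=\infty$. The Borel-Cantelli lemma gives $\limsup_x\Delta_x/x^{1/\beta}=\infty$ almost surely. For $\beta=1$, the law of large numbers gives $\rho_{0,d}/d\to\infty$. Both claims now follow from Theorem \ref{thm:crossing}.

(ii) Let $q=\E\big[(48|\lambda|/J)^\beta\,\mathbf{1}_{\{|\lambda|\geq J/4\}}\big]$. This is finite, and less than one for large $J$. In either case of the hypothesis all runs of strong sites are almost surely finite. Let $W(y)$ be the product of $48g_z/J$ over the possibly empty run of consecutive strong sites starting at $y+1$. Then $\E W(y)^\beta\leq1+q$ if $\sigma\geq2$, and $\E W(y)^\beta\leq\sum_{k\geq0}q^k$ if $\sigma=1$. Let $a$ be the last weak site with $a\leq0$, and $b$ the first with $b\geq d$. By monotonicity and \eqref{eq:Tupper},
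\[
T_{0,d}^\beta\leq T_{a,b}^\beta\leq(1152/J)^\beta\sum_{y=a}^{d-1}W(y)^\beta .
\]
The sum is almost surely $O(d)$ by the ergodic theorem.

(iii) For $r\geq1$ let $Z=\{x\in3\sigma\Z\cap(0,d):\Delta_x\geq r\}$. By \eqref{eq:tail}, $|Z|$ is binomial with mean at least $2c_1dr^{-\alpha}$, for some $c_1>0$. By Chernoff's inequality, $|Z|\geq c_1dr^{-\alpha}$ with probability at least $1-\exp(-c_1dr^{-\alpha}/4)$. Taking $k=J^2/r$ in \eqref{eq:Mupper} gives $M_{0,d}(t)\leq e^{C_1J^2t/r}\,2^{-|Z|}$. Now choose
\[
r=(Rt/d)^{1/(1-\alpha)},\qquad R=\max\{1,4C_1J^2/c_1\}.
\]
Then $C_1J^2t/r\leq c_1dr^{-\alpha}/4$, and $dr^{-\alpha}=R^{-\alpha/(1-\alpha)}\xi$. Since $\log2>1/4$, the claim follows.
\end{proof}

For tails of order $r^{-\alpha}$ with $\alpha<1$, part (iii) shows that $M_{0,d}(t)\to0$ in probability whenever $t=o(d^{1/\alpha})$. Part (ii) shows that the exponent $1/\alpha$ is exact for $\sigma\geq2$, and that for $\sigma=1$ no larger exponent is valid for all $J$. Part (i) excludes ballistic propagation also for $\alpha=1$.

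The same induction gives a new bound for disordered bonds.

\begin{proposition}\label{prop:bonds}
Suppose that $\norm{\Phi_{x,x+1}}\leq J_x$ with $J_x>0$. The interaction may depend on time, and the on-site terms are arbitrary. Then for all $A\in\A_{\leq a}$, $B\in\A_{\geq b}$ and $\kappa>0$,
\[
\norm{[\tau_t(A),B]}\leq2\norm{A}\norm{B}\exp\Big(\kappa|t|-\sum_{x=a}^{b-1}\psi\Big(\frac{\kappa}{2J_x}\Big)\Big).
\]
\end{proposition}

\begin{proof}
Define $M_{a,b}$ with this class of interactions. Lemma \ref{lem:bond} holds with $J_x$ in place of $J$, so $m_{a,b}(\kappa)\leq(2J_x/\kappa)\,m_{a,x}(\kappa)\,m_{x+1,b}(\kappa)$. Choose $x\in[a,b)$ with $J_x$ minimal. By induction on $b-a$ we get $m_{a,b}(\kappa)\leq\exp(-\sum_{y=a}^{b-1}\psi(\kappa/2J_y))$ for $\kappa\geq2eJ_x$. The exponent is linear on $[0,2eJ_x]$, so \eqref{eq:jensen} extends the bound to all $\kappa$. Now apply \eqref{eq:chernoff}.
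\end{proof}

If the $J_x$ are i.i.d., then $\kappa^{-1}\E\,\psi(\kappa/2J_0)$ increases to $\E[1/J_0]/(2e)$ as $\kappa\downarrow0$. By the law of large numbers, the velocity is therefore almost surely at most $2e/\E[1/J_0]$. This sharpens the bound $2e\inf_hh/\P(J_0\leq h)$ of \cite[Example 3.13]{CLY}. It also shows that the velocity vanishes when $\P(J_0\leq h)$ is of order $h$ for small $h$, which is the marginal case left open in \cite{BEGG}.

\section{Appendix: A Tauberian lemma}

\begin{lemma}\label{lem:tauber}
Let $\Psi(k)=\sum_{i=1}^d\log(1+k\ell_i)$ with $\ell_i>0$, and let $C_1,C_2\geq6$. Let $M:[0,\infty)\to[0,1]$ be nondecreasing, and suppose that its transform satisfies
\[
\tfrac1{18}\,e^{-\Psi(C_2\kappa)}\leq m(\kappa)\leq e^{-\Psi(\kappa/C_1)}\qquad\text{for all }\kappa>0 .
\]
Put $\Lambda=\log(2C_1C_2)$ and $c=(2eC_2\Lambda)^{-1}$. Then $M(t)\geq\frac1{100}\inf_{k>0}e^{ckt-\Psi(k)}$ for all $t\geq0$.
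\end{lemma}

\begin{proof}
For $t=0$ the infimum is zero, so let $t>0$. The function $\nu(k)=k\Psi'(k)=\sum_ik\ell_i/(1+k\ell_i)$ is continuous, bounded and increasing. Since it is increasing,
\begin{equation}\label{eq:convex}
\Psi(e^{-\Lambda}k)\geq\Psi(k)-\Lambda\nu(k),\qquad\Psi(ek)\geq\Psi(k)+\nu(k).
\end{equation}
By the intermediate value theorem there is $\kappa>0$ such that, with $k=C_2\kappa$,
\[
\kappa t/2=\Lambda\nu(k)+\log72 .
\]
Splitting the integral for $m(\kappa)$ at $t$ gives $m(\kappa)\leq M(t)+2e^{-\kappa t/2}m(\kappa/2)$. By the hypothesis and the first inequality in \eqref{eq:convex},
\[
M(t)\geq\Big(\frac1{18}-2e^{-\kappa t/2+\Lambda\nu(k)}\Big)e^{-\Psi(k)}=\frac1{36}\,e^{-\Psi(k)} .
\]
On the other hand, $c\,(ek)\,t=\kappa t/(2\Lambda)\leq\nu(k)+1$, because $\Lambda\geq\log72$. The second inequality in \eqref{eq:convex} now gives
\[
e^{c(ek)t-\Psi(ek)}\leq e^{1-\Psi(k)}\leq36e\,M(t),
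\]
and $36e<100$.
\end{proof}

\end{document}
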